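# Proving Phase Transitions of Asynchronous Elementary Cellular Automata via Random Walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** If each cell of a cellular automaton is updated only with probability $\alpha$, the long-run behavior can change abruptly with $\alpha$. Simulations by Fatès single out nine elementary rules with a transition between extinction and survival. For three of them the transition is *inverse*: they survive when $\alpha$ is small. We prove that both phases exist, in the predicted order, for eight of the nine rules, including all three inverse ones. None of these rules is monotone. To prove extinction, we bound the edges of a configuration by biased random walks or count occurrences of short words. To disprove it, we find configurations that reproduce themselves and embed oriented percolation. The ninth rule, 106, remains open.

## 1 Introduction

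A cellular automaton normally updates all cells at once. Under *$\alpha$-asynchronous* updating, each cell applies the local rule with probability $\alpha$ and otherwise keeps its state. This is a standard way to test whether a model depends on a global clock [5]. When the configuration without live cells is absorbing, the basic question is whether live cells disappear or persist.

Fatès and Morvan [6] observed that the answer can depend on $\alpha$. Fatès [4] then examined all elementary cellular automata and found, up to symmetry, nine rules with a transition of directed percolation type. In his simulations, rules 18, 26, 50, 58, 106, and 146 die out for small $\alpha$ and survive for large $\alpha$. Rules 6, 38, and 134 do the opposite. To our knowledge, the existence of both phases has not been proved for any of these nine rules.

**Contribution.** We prove the transition for rules 6, 18, 26, 38, 50, 58, 134, and 146 (Thm. 2). Extinction follows from random walks that bound the edges of a configuration (Thm. 7) and from inequalities between word counts (Thm. 10 and 11). Survival follows from an embedding of oriented percolation (Thm. 13), which we carry out in three settings (Thm. 14–16). We do not treat rule 106, and we do not determine critical values or exponents.

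**Related Work.** Fukś and Fatès [9] reproduced the nine transitions by non-rigorous local structure approximations. Regnault [10] proved a transition in the convergence time of rule 178, which is symmetric in the two states and is not among the nine. Weighted word counts were used in [7,8] to bound convergence times on finite rings for rules with two quiescent states.

Edge positions with local corrections are a known tool for particle systems [11,12]. Following a nearest particle to prove survival of a non-monotone system goes back to Bramson and Gray [1]. We use the comparison with oriented percolation as presented by Durrett [3].

The closest survival result is due to Bramson and Neuhauser [2], who treat small random perturbations of a class of nearest-neighbor automata. Thm. 14 is a result of that kind, for which we give a direct proof under asynchronous updating.

**Structure.** Sect. 2 defines the model and states the main theorem. Sect. 3 introduces edge potentials, and Sect. 4 proves extinction by counting words. Survival is the subject of Sect. 5, and we conclude in Sect. 6. All proofs are in App. A.

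## 2 Preliminaries

An *elementary cellular automaton* is a map $f:\{0,1\}^3\to\{0,1\}$. Its number is $\sum f(x,y,z)\,2^{4x+2y+z}$. In a *configuration* $\eta\in\{0,1\}^{\mathbb Z}$, a cell is *live* if its state is 1 and *dead* otherwise. A configuration is *finite* if it has finitely many live cells, and *empty* if it has none. A *run* is a maximal interval $[l,r]$ of live cells. It is *blocked* if cell $l-2$ is live.

Let $0<\alpha<1$ and $\varepsilon=1-\alpha$. In each step, every cell is independently *updated* with probability $\alpha$ and *idle* otherwise. An updated cell $x$ takes the state $f(\eta_t(x-1),\eta_t(x),\eta_t(x+1))$, and an idle cell keeps its state.

The table lists the neighborhoods in which an update changes the cell, together with the critical values measured in [4].

| Rule | Birth at | Death at | Measured $\alpha_c$ |
|---|---|---|---|
| 18 | 001, 100 | 010, 011, 110, 111 | 0.71 |
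| 26 | 001, 100 | 010, 110, 111 | 0.47 |
| 50 | 001, 100, 101 | 010, 011, 110, 111 | 0.63 |
| 58 | 001, 100, 101 | 010, 110, 111 | 0.34 |
| 146 | 001, 100 | 010, 011, 110 | 0.68 |
| 6 | 001 | 011, 110, 111 | 0.28 |
| 38 | 001, 101 | 011, 110, 111 | 0.04 |
| 134 | 001 | 011, 110 | 0.08 |

In the *uniform start*, the initial states are independent fair bits. The *density* $\rho_t$ is the probability that a given cell is live at time $t$ under this start.

**Definition 1 (Extinction, Survival).** A rule *dies out* at $\alpha$ if every finite configuration becomes empty in finite expected time and $\rho_t\to0$. It *survives* at $\alpha$ if every non-empty finite configuration stays non-empty forever with positive probability and $\inf_t\rho_t>0$.

**Theorem 2 (Phase Transitions).** *There are $0<\alpha_0<\alpha_1<1$ such that:*

1. *Rules 18, 26, 50, 58, and 146 die out for $0<\alpha\le\alpha_0$ and survive for $\alpha_1\le\alpha<1$.*
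2. *Rules 6, 38, and 134 survive for $0<\alpha\le\alpha_0$ and die out for $\alpha_1\le\alpha<1$.*

This is the conjunction of Thm. 7, 10, 11, and 14–16.

*Example 3 (No Monotonicity).* Under rule 6, a single live cell cannot disappear in one step, whereas two adjacent live cells can. So adding live cells may help extinction, and our estimates must hold for arbitrary surroundings.

## 3 Bounding Edges by Random Walks

For small $\alpha$, neighboring cells are rarely updated together. The outermost live cell then moves like a random walk whose bias depends on the cells behind it. A bounded correction makes this bias almost constant.

**Definition 4 (Edge Potential).** If $\eta$ has a leftmost live cell $x$, its *left edge* has reach $X=-x$, and we put $a_i=\eta(x+i)$. If it has a rightmost live cell $x$, its *right edge* has reach $X=x$, and we put $a_i=\eta(x-i)$. An *edge potential* is a function $\Psi=X+\varphi(a_1\dots a_k)$, with $\Psi=-\infty$ on the empty configuration. Its *drift* is
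$$\mathrm D\Psi(\eta)=\sum_y\max\{\Psi(\eta^y)-\Psi(\eta),\,-10\},$$
where $\eta^y$ results from updating only the cell $y$.

For rules 18, 26, 50, and 58, we use the following corrections at the left and right edge.

| $a_1a_2a_3$ | 111 | 110 | 101 | 100 | 011 | 010 | 001 | 000 |
|---|---|---|---|---|---|---|---|---|
| $-1000\,\varphi_{\rm L}$ | 0 | 59 | 60 | 159 | 534 | 729 | 775 | 1110 |
| $-1000\,\varphi_{\rm R}$ | 0 | 24 | 15 | 73 | 314 | 432 | 579 | 843 |

For rules 6 and 38, two cells suffice.

| $a_1a_2$ | 11 | 10 | 01 | 00 |
|---|---|---|---|---|
| $-210\,\varphi_{\rm L}$ | 105 | 84 | 35 | 0 |
| $-210\,\varphi_{\rm R}$ | 120 | 90 | 30 | 0 |

**Lemma 5 (Drift Bounds).** *For all configurations with the respective edge:*

*(a) For rules 18, 26, 50, and 58, $\mathrm D\Psi_{\rm L}\le0.348$ and $\mathrm D\Psi_{\rm R}\le-0.350$.*

*(b) For rules 6 and 38, $\mathrm D\Psi_{\rm L}\ge91/210$ and $\mathrm D\Psi_{\rm R}\ge-90/210$.*

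*Example 6.* Consider rule 38 and a left edge with $a_1a_2=00$. A birth outside the edge increases the reach by 1 and gives the word 10, so it contributes $126/210$. If $a_3=1$, then a birth at $a_2$ contributes $-35/210$. No other update matters.

In (a), the two bounds have a negative sum. Hence finite configurations shrink, and long dead intervals grow.

**Theorem 7 (Extinction via Edges).** *Rules 18, 26, 50, and 58 die out for all sufficiently small $\alpha$.*

## 4 Proving Extinction by Counting Occurrences

In the remaining extinction regimes, the number of runs or of live cells is nearly balanced. Here we count words throughout the configuration.

**Definition 8 (Word Counts).** Let $w$ be a word containing a 1. For a finite start, $[w]_t$ is the expected number of occurrences of $w$ in $\eta_t$. For the uniform start, it is the probability that $w$ occurs at a given position.

*Example 9 (Balanced Branching).* Consider an unblocked run of length 2 under rule 6 or 134. It disappears with probability $\alpha^2\varepsilon$ and splits into two runs with the same probability. The balance is broken by collisions: a blocked run of length 2 disappears with probability $\alpha^2$ and cannot split.

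For $\alpha$ near 1, we show that the two runs created by a split stay close long enough to make collisions frequent.

**Theorem 10 (Extinction via Occurrences (1)).** *Rules 6, 38, and 134 die out for all $\alpha<1$ sufficiently close to 1.*

For rule 146 and small $\alpha$, simultaneous updates create new runs. They also create holes, whose effect outweighs this gain.

**Theorem 11 (Extinction via Occurrences (2)).** *Rule 146 dies out for all sufficiently small $\alpha$.*

## 5 Disproving Extinction by Embedding Oriented Percolation

We look for a local property that reappears at two different places, whatever happens further away.

**Definition 12 (Reproducing Set).** Let $L,T\ge1$ and $V$ be integers, and let $J_t=\{x\in\mathbb Z:|x-tV/T|\le40L\}$. In a *disturbed evolution*, the cells of $J_t$ obtain their states at time $t\ge1$ by $\alpha$-asynchronous updating. The other cells are then set by an adversary who knows the past.

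Let $G$ be a set of configurations that is determined by the cells in $[-20L,20L]$ and whose members have a live cell in $[-L,L]$. It is *$\delta$-reproducing* if, for every disturbed evolution with $\eta_0\in G$, with probability at least $1-\delta$ the configuration $\eta_T$ lies in both translates of $G$ by $V-2L$ and $V+2L$.

**Theorem 13 (Survival via Embeddings).** *There is an absolute constant $\delta>0$ such that a rule survives at $\alpha$ whenever some set $G$ has these properties:*

1. *$G$ is $\delta$-reproducing.*
2. *The uniform start lies in $G$ with probability at least $1-\delta$.*
3. *Every non-empty finite configuration reaches a translate of $G$ with positive probability.*

If both 001 and 100 cause a birth and $\alpha$ is near 1, dead intervals close at almost full speed. The danger is that a missed birth coincides with the collapse of a long stretch behind the edge. But such a stretch takes a long time to refill, so this coincidence is rare.

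**Theorem 14 (Survival via Fast Edges).** *Every rule with $f(000)=0$ and $f(001)=f(100)=1$ survives for all $\alpha<1$ sufficiently close to 1.*

For rules 6 and 38, Lemma 5(b) shows that the live cell nearest to a suitably moving target is biased towards that target.

**Theorem 15 (Survival via Biased Edges).** *Rules 6 and 38 survive for all sufficiently small $\alpha$.*

For rule 134, single updates never change the number of runs. Unblocked runs multiply slowly through simultaneous updates, while blocked runs fall behind and thereby spread the population. We combine these two effects.

**Theorem 16 (Survival via Branching Runs).** *Rule 134 survives for all sufficiently small $\alpha$.*

## 6 Conclusion

We proved both phases for eight of the nine rules identified in [4]. In particular, all three inverse transitions exist: for rules 6, 38, and 134, strong asynchrony sustains a population that dies out under weak asynchrony.

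Our arguments apply near $\alpha=0$ and $\alpha=1$. They do not show that the two phases meet in a single critical point. For rule 106 we prove neither phase. It has $f(100)=0$, so Thm. 14 does not apply, and we found no suitable edge potential for it.

## A Appendix

The positive constants $c,C,\theta$, and those implicit in $O(\cdot)$ and $\lesssim$, are absolute and may change between uses. One-step estimates are conditional on the past. "With high probability" (w.h.p.) refers to the limit $\alpha\to0$ or $\alpha\to1$ in question, uniformly over starts in $G$ and over adversaries.

### A.1 Proofs for Sect. 3

**Proof of Lemma 5.** (a) First consider rule 58. Write $p_j$ for $1000\varphi$ at the word with binary value $j$, so $p_7=0$. Both corrections are increasing in each letter.

Only three kinds of update change $\Psi$:

- A birth outside the edge adds 1 to the reach and gives the word $1a_1a_2$.
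- The death of the edge cell subtracts the least $i$ with $a_i=1$ and gives the word $a_{i+1}a_{i+2}a_{i+3}$.
- One of $a_1,a_2,a_3$ flips.

Summing these contributions and maximizing over $a_4,a_5,\dots$ gives the following upper bounds on $1000\,\mathrm D\Psi$.

| Word | Left edge | Right edge |
|---|---|---|
| 111 | $1000+p_6+p_5+p_3=347$ | $p_6+p_5+p_3=-353$ |
| 110 | $1000+p_4+p_2-4p_6=348$ | $p_5+p_2-4p_6=-351$ |
| 101 | $1000+p_6+p_1-3p_5=346$ | $p_6+p_4+p_3-4p_5=-351$ |
| 100 | $1000+2p_6+p_5+p_0-4p_4=348$ | $2p_6+p_5+p_1-4p_4=-350$ |
| 011 | $-1000+p_5+p_2-4p_3=347$ | $-1000+2p_5+p_1-4p_3=-353$ |
| 010 | $-1000+p_6+p_5+2p_3+p_0-5p_2=348$ | $-1000+p_6+p_5+2p_3+p_0-5p_2=-350$ |
| 001 | $-2000+p_5+p_4+p_3-4p_1=347$ | $-2000+p_5+p_4+p_3+p_0-5p_1=-350$ |
| 000 | $-3000+2p_4+p_1-4p_0=347$ | $-3000+2p_4+p_1-4p_0=-353$ |

The maximum is attained at $a_4=a_5=\dots=1$, except for the right edge with word 011. There it is attained at $a_4a_5=01$, while $a_4=1$ gives at most $-456$.

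Rules 18, 26, and 50 arise from rule 58 by removing the birth at 101, adding the death at 011, or both. Since $\varphi$ is increasing, these changes at $a_1,a_2,a_3$ cannot raise the drift. The added death can also affect the left edge cell itself. It then contributes at most $-1+0.159<0$.

(b) For rule 38, the same enumeration gives the following values of $210\,\mathrm D\Psi$, listed for $a_3=0$ and $a_3=1$.

| Word | 11 | 10 | 01 | 00 |
|---|---|---|---|---|
| Left edge | 112, 91 | 147, 91 | 91, 126 | 126, 91 |
| Right edge | −60, −90 | −60, −90 | −90, −60 | −90, −90 |

Rule 6 arises by removing the birth at 101. These corrections are decreasing in each letter, so this cannot lower the drift. ∎

**Proof of Theorem 7.** Let $\xi$ be the one-step increment of an edge potential, truncated below at $-10$. Then $|\xi|\le10$.

Consider the 17 cells from the outer neighbor of the edge up to $a_{15}$. If none is updated, then $\xi=0$. If exactly one is updated, then $\xi$ is the corresponding summand of $\mathrm D\Psi$. Hence $\mathbb E\xi=\alpha\,\mathrm D\Psi+O(\alpha^2)$.

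For small $\alpha$, the truncated increments at the two edges thus have total mean at most $-\alpha/1000$. But $\Psi_{\rm L}+\Psi_{\rm R}\ge-2$ on every non-empty finite configuration. By Azuma's inequality, the extinction time has an exponential tail.

For the uniform start, condition on $[-M,M]$ being dead. Evolve the parts on its two sides separately, with the same updates. For large $M$, Azuma's inequality shows that with positive probability the two parts stay on their respective sides of
$$[-M/2-0.3495\,\alpha t,\ M/2-0.3485\,\alpha t]$$
for all $t$. Then they never interact, so this interval is dead in the true process at all times.

The initial states and updates are ergodic under spatial shifts. So almost surely some translate of this event occurs. Hence almost surely the cell $\lfloor-0.349\,\alpha t\rfloor$ is dead at time $t$ for all large $t$, and $\rho_t\to0$. ∎

### A.2 Proofs for Sect. 4

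The relations between word counts below hold for both kinds of start. For a linear combination $P$ of word counts, let $\Delta P_t=P_{t+1}-P_t$ and $\langle P\rangle=\sum_tz^tP_t$, where $1-\min(\alpha,\varepsilon)\le z<1$. These sums are finite, and
$$z\langle\Delta P\rangle=(1-z)\langle P\rangle-P_0.\tag{1}$$
We write $N=[1]$, $B=[01]$, and $u=[111]$. Thus $B$ counts runs.

We also use the following observation on the uniform start. Suppose that the counts of all neighborhoods causing a birth or a death are summable in $t$. Then $\eta_t$ converges almost surely. The limit is a shift-equivariant function of independent variables, so it is ergodic under the shift by two. Therefore:

(∗) If the limit almost surely has period 2, then it is almost surely all dead or almost surely all live.

**Proof of Theorem 10.**

*Rule 38.* Call a birth at 101 a *merger* if its left neighbor stays live. The expected count of mergers is $M=\alpha[0101]+\alpha\varepsilon[1101]$.

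Ignoring mergers, a run of length 1 yields one run. A run of length $n\ge2$ yields on average
$$\alpha+\varepsilon^2+(n-1)\alpha\varepsilon=1+(n-2)\alpha\varepsilon\tag{2}$$
runs. So $\Delta B=\alpha\varepsilon u-M$.

An occurrence of 111 at time $t+1$ either contains a merger or ends with two cells that were live and idle. So $u_{t+1}\le3M_t+\varepsilon^2[11]_t$. For $\Phi=B+u/4$ and small $\varepsilon$, this gives
$$\Delta\Phi\le-M/4-u/5+\varepsilon^2[011].$$

A word 011 becomes 101 with probability $\alpha^2\varepsilon$. In that case, either a merger has happened or 0101 has been created. Hence $\varepsilon\langle[011]\rangle\lesssim\langle M\rangle$, and (1) yields $\langle M\rangle+\langle u\rangle\lesssim\Phi_0$.

Letting $z\to1$ shows that $[11]=u+[011]$ is summable in $t$. Since $\alpha[010]_t\le[11]_{t+1}$ and $N\le[010]+2[11]$, so is $N$. This proves both parts of extinction.

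*Rules 6 and 134.* Here runs never merge. Let $a=[0011]$, $\beta=[1011]+[0111]$, and $\Phi=B+2u$.

For rule 6, (2) applies to unblocked runs, and the value for blocked runs is smaller by $\alpha^2$. Thus
$$\Delta B=\alpha\varepsilon u-\alpha^2[1011],\qquad u_{t+1}=\varepsilon^3u_t+\alpha\varepsilon^2a_t.$$
For rule 134, a run of length at least 3 loses an occurrence of 111 if both its ends are updated. It can gain one only if both are idle. Thus
$$\Delta B=\alpha^2[00111]-\alpha^2[10110],\qquad\Delta u\le-(\alpha^2-\varepsilon^2)[0111]+\varepsilon^2a.$$
In both cases, for small $\varepsilon$,
$$\Delta\Phi\le-\beta/3+2\varepsilon^2a.\tag{3}$$
We claim that
$$\varepsilon\langle a\rangle\lesssim\langle\beta\rangle+(1-z)\langle B\rangle.\tag{4}$$

Two consecutive runs have *type* $ijk$ if they form the word $01^i0^j1^k0$. Let $P_{ijk}$ be the count of this word. For $i,k\le2$, the evolution of the pair depends on at most six cells. Suppose that all of them are updated and that the left run is not a blocked run of length 2. Then the types change as follows, with $*\in\{1,2\}$:
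$$111\to*11,\quad211\to131,\quad131\to*22,\quad222\to131,\quad122\to*11,$$
$$221\to132,\quad132\to*21,\quad121\to*12.$$
Let $E$ and $O$ be the total counts of the source types in the first and second line. The excluded pairs have count at most $\beta$.

Type 121 produces the word 1011 with probability at least $\alpha$. Types 221 and 122 do so with probability at least $\alpha\varepsilon$: the right run has a birth, and the cell of the length-2 run that faces the gap is idle. Type 132 becomes $*21$ with probability at least $\alpha^3$. Hence
$$\langle P_{121}\rangle+\varepsilon\langle O\rangle+\varepsilon\langle P_{122}\rangle\lesssim\langle\beta\rangle.\tag{5}$$

If only the first cell of the left run is idle, type 211 becomes 221. If only the first cell of the right run is idle, type 222 becomes 132. Different pairs have different successors, so
$$\Delta O\ge\varepsilon\alpha^5(P_{211}+P_{222})-6\varepsilon O-P_{121}-2\beta.$$
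By (1), (5), and $1-z\le\varepsilon$, we get $\varepsilon\langle P_{211}+P_{222}\rangle\lesssim\langle\beta\rangle$. Type 131 becomes $*22$ with probability $\alpha$. So altogether $\varepsilon\langle E-P_{111}\rangle\lesssim\langle\beta\rangle$.

Finally, type 111 becomes $*11$ whichever cells are updated. A new pair of type 111 arises from 00110 with probability $\alpha^2\varepsilon$. Thus
$$\Delta E\ge\alpha^2\varepsilon[00110]-6\varepsilon(E-P_{111})-\beta.$$
Since $a\le[00110]+\beta$ and $E\le B$, this and (1) prove (4).

Combining (1), (3), and (4) gives
$$(1-C\varepsilon)(1-z)\langle\Phi\rangle+c\langle\beta\rangle\le\Phi_0.\tag{6}$$
By (4) and (6), $\beta$ and $a$ are summable in $t$. Hence so is $[011]=[110]$, and so is $[001]$, because $\alpha[0010]_t\le[011]_{t+1}$. For rule 6, the recurrence for $u$ shows that $u$ is summable too.

Every non-empty finite configuration contains 001, so the expected extinction time is finite. For the uniform start, the limit contains none of 001, 100, 011, 110 and hence has period 2. If it were all live, then $\Phi_t\to2$, which contradicts (6) and $\Phi_0=1/2$. By (∗), $\rho_t\to0$. ∎

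**Proof of Theorem 11.** Let $s=[010]$, $h=[101]$, $k=[1001]$, and $g=[001]=[100]$. Then $B=g+h=s+[011]$, and
$$\Delta N=\alpha(2g-s-2[011])=\alpha(s-2h).$$
The cell of a run of length 1 dies with probability $\alpha$. An additional run requires a birth next to an end cell that dies in the same step. Hence
$$\Delta B\le-\alpha s+2\alpha^2g.$$
By considering disjoint predecessors of 101, we obtain
$$h_{t+1}\ge\varepsilon^2h_t+\alpha^2\varepsilon([0011]_t+[1100]_t)+2\alpha\varepsilon^2k_t.$$
Let $\Phi=N+(1+3\alpha)B-h\ge N$. Since $0\le2g-[0011]-[1100]\le2s$, these relations give, for small $\alpha$,
$$\Delta\Phi\le-\alpha^2(s+h)-\alpha k+8\alpha^3g.\tag{7}$$

The transitions $00011\to00101\to01101\to01001$ have probabilities at least $\alpha^2\varepsilon^3$, $\alpha\varepsilon^4$, and $\alpha\varepsilon^4$. A word of length 5 persists with probability at least $1-5\alpha$. So each such transition $w'\to w$ with probability $p$ gives $6\alpha\langle[w]\rangle\ge zp\langle[w']\rangle$.

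Therefore $\alpha\langle[00011]\rangle\lesssim\langle k\rangle$. As $g\le s+k+[00011]$, we obtain $\langle g\rangle\le\langle s\rangle+C\langle k\rangle/\alpha$. With (7) and (1), this yields
$$(1-z)\langle\Phi\rangle+z\alpha^3\langle B\rangle\le\Phi_0.$$
So $B$ is summable in $t$, and finite configurations have finite expected extinction time. For the uniform start, the limit is constant. It is not all live, since $(1-z)\langle N\rangle\le\Phi_0=5/8+3\alpha/4<1$. By (∗), $\rho_t\to0$. ∎

### A.3 Proofs for Sect. 5

**Proof of Theorem 13.** Consider the sites $(m,n)$ with $n\ge0$ and $m+n$ even, with arrows to $(m\pm1,n+1)$. We use the following contour estimate [3, Thm. 4.1].

*For every $M$ there is $\gamma>0$ with this property. Suppose that every finite set $S$ of sites at mutual sup-distance greater than $M$ is entirely closed with probability at most $\gamma^{|S|}$. Then with probability at least $1/2$, an infinite open path starts at the origin.*

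Call $(m,n)$ *good* if $\eta_{nT}$ lies in the translate of $G$ by $nV+2mL$. Call it *closed* if it is good and one of its two successors is not, or if $n=0$ and it is not good.

For $\zeta\in\{0,1\}^{J_t}$, let $H_t(\zeta)$ be the largest failure probability in Def. 12 that an adversary can achieve from $\zeta$ at time $t$. Along the true process, $H_t$ is a non-negative supermartingale, and $H_T$ is the indicator of failure.

Sites on one level with $|m-m'|>40$ have disjoint windows, whose next states are conditionally independent. So the product of their supermartingales is a supermartingale. Given $\eta_{nT}$, any $j$ such good sites are therefore all closed with probability at most $\delta^j$.

For the uniform start, such sites on level 0 are good independently, each with probability at least $1-\delta$. Conditioning level by level gives the hypothesis of the contour estimate with $M=40$, provided $2\delta\le\gamma$.

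Apply the estimate downwards from $(0,2n)$, declaring all sites below level 0 open. With probability at least $1/2$, an open path joins level 0 to $(0,2n)$. All sites on this path are good, so $\rho_{2nT}\ge1/(4L+2)$. Our rules have $f(000)=0$, which gives $\rho_{t+1}\le3\rho_t$. Hence $\inf_t\rho_t>0$.

For a finite start in $G$, declare the non-good sites on level 0 open and apply the estimate upwards from the origin. Together with assumption 3, this proves survival from every non-empty finite configuration. ∎

In the next two proofs, $G$ is the set of configurations with a live cell in $[-L,L]$, and $L\to\infty$. So assumptions 2 and 3 of Thm. 13 hold. We may treat the two targets $V\pm2L$ separately.

**Proof of Theorem 14.** Let
$$K=\lceil\varepsilon^{-1/2}\rceil,\quad\ell=\lceil\varepsilon^{-9/8}\rceil,\quad L=\lceil\varepsilon^{-5/4}\rceil,\quad T=3L,\quad V=0.$$
Shift the target to the origin. Let $x_t$ be a live cell nearest to the origin and $D_t=|x_t|$, so $D_0\le3L$. If $D_t\ge2$ and the neighbor of $x_t$ towards the origin becomes live, choose it as $x_{t+1}$. We stop if $D_t>4L$. Until then, all cells considered lie in the window.

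Suppose $x_t\ge2$; the case $x_t\le-2$ is symmetric. We use four notions.

- The step is a *miss* if $x_t-1$ is idle. Otherwise, $D_{t+1}=D_t-1$.
- The step is *clean* if all cells in $[x_t-1,x_t+K]$ are updated.
- A *witness* is a cell in $[x_t,x_t+K]$ that would be live if updated.
- The time $t$ is *exposed* if $D_t>K$ and there is no witness.

Let $t$ be exposed, $x=x_t$, and $1\le s\le K/2$, and suppose that the next $s$ steps are clean. By induction on $s$, we have $x_{t+s}=x-s$, the cell $x+s-2$ is live at time $t+s$, and $[x+s-1,\,x+K-s+1]$ is dead. So $x+s-1$ is a witness, and $t+s$ is not exposed.

Thus two exposed times are more than $K/2$ apart or are separated by a step that is not clean. The expected number of exposed times is at most $1+2T/K+(K+2)\varepsilon T=O(\varepsilon^{-3/4})$.

Consequently, w.h.p. none of the following happens before time $T$.

1. A miss occurs at an exposed time. This has probability $O(\varepsilon^{1/4})$.
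2. A miss occurs while the first witness is idle. This has probability at most $\varepsilon^2T$.
3. There are more than $K$ misses. This has probability at most $\varepsilon T/K$.
4. For some $t$, no cell within distance $\ell$ of $x_t$ is live at time $t+1$. This has probability at most $T(\varepsilon^2+\alpha^{\ell/2})$.

To see the last bound, suppose that $[x_t-\ell,x_t]$ contains 001 and $[x_t,x_t+\ell]$ contains 100. Then two births must fail. Otherwise, one of these intervals has at least $\ell/2$ live cells, all of which must be updated.

Outside these four events, $D_t\le K$ implies $D_{t+1}\le K+\ell$. If $D_t>K$, the distance decreases by 1, except at a miss, where it increases by at most $K$. Hence
$$D_t\le\max\{3L-t,\,K+\ell\}+K(K+1).$$
For small $\varepsilon$ we never stop, and $D_T\le L$. Now apply Thm. 13. ∎

**Proof of Theorem 15.** Let $v=181/420$, $L=\lceil\alpha^{-1/2}\rceil$, $T=\lceil AL/\alpha\rceil$ for a large constant $A$, and $V=-\lfloor v\alpha T\rfloor$. The moving target is $z_t=tV/T\pm2L$.

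Let $x^+\ge z_t$ and $x^-\le z_t$ be the nearest live cells on its two sides. Regard them as a left and a right edge, and put
$$Y_t=\min\{x^+-z_t-\varphi_{\rm L},\ z_t-x^--\varphi_{\rm R}\}.$$
A side without live cells contributes $+\infty$. If $D_t$ is the distance from $z_t$ to the nearest live cell, then $D_t\le Y_t\le D_t+1$. In particular, $Y_0\le3L+1$.

A step is *crowded* if at least two cells within distance 4 of the minimizing cell are updated. Some step is crowded with probability $O(\alpha^2T)=o(1)$. We abandon the process at a crowded step, or after $Y_t$ exceeds $4L$.

If $Y_t<10$ and the step is not crowded, then $Y_{t+1}\le13$. Indeed, a cell can die only if it has a live neighbor, and that neighbor is idle.

If $Y_t\ge10$, the minimizing cell evolves as an edge. By Lemma 5(b), the increment of its term, restricted to steps that are not crowded, has mean at most $-\alpha/420+O(\alpha^{3/2})$. It is bounded and has second moment $O(\alpha)$.

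Let $Z_t$ be the expectation of $e^{\theta Y_t}$ on the event that the process has not been abandoned. For small $\theta$, the two cases give $Z_{t+1}\le(1-c\alpha)Z_t+C$. Hence
$$Z_t\le e^{\theta(3L+1)-c\alpha t}+C/\alpha.$$
Choose $A\ge4\theta/c$. By Markov's inequality and a union bound, w.h.p. $Y_t\le4L$ for all $t\le T$, and $Y_T\le L$. Now apply Thm. 13. ∎

**Proof of Theorem 16.** Let
$$L=\Big\lfloor\frac1{4\alpha}\Big\rfloor,\quad n=\lceil\alpha^{-0.01}\rceil,\quad\ell=\alpha^{-1/2},\quad T=2\Big\lceil\frac{n^2}{\alpha^2}\Big\rceil,\quad V=4L-\Big\lfloor\frac{\alpha T}2\Big\rfloor.$$
Let $G$ consist of the configurations with at least $n$ runs inside $[-L,L]$ and no $n$ consecutive live cells in $[-20L,20L]$.

The uniform start lies in $G$ w.h.p. A non-empty finite configuration can reach a translate of $G$: shrink every run to one cell, and then repeat $001\to011\to101$ at the left edge. So it remains to show that $G$ is reproducing.

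Give the cell $x$ at time $t$ the *position* $x+\alpha t/2$. The window always contains the positions $[-35L,35L]$. At time $T$, the targets have positions within 1 of $2L$ and $6L$.

The *offspring* of a run $[l,r]$ are the runs in $[l-1,r]$ after the next step. Offspring of different runs do not touch and are conditionally independent.

Consider a run of length $j$ whose midpoint has position $y$. Let $b=1$ if it is blocked and $b=0$ otherwise.

- It grows to the left with probability $(1-b)\alpha+O(\alpha^2)$.
- If $j\ge2$, it loses its left cell with probability $\alpha+O(\alpha^2)$, and likewise its right cell.
- If $j\ge2$, it splits with probability $(1-b)\alpha^2+O(\alpha^3)$.
- If $j=2$, it disappears with probability $\alpha^2+O(\alpha^3)$.

All other changes have probability $O(\alpha^2)$ and move its ends by $O(1)$. Apart from splits and disappearances, $y$ therefore has bounded increments with mean $\alpha b/2+O(\alpha^2)$ and second moment $O(\alpha)$.

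Give the run the *mass* $1+\alpha\phi(j)$, where $\phi(1)=0$, $\phi(2)=1/7$, and $\phi(j)=4/7$ for $j\ge3$. The expected change of mass is $\alpha^2\kappa+O(\alpha^3)$, with these values of $\kappa$:

| | $j=1$ | $j=2$ | $j=3$ | $j\ge4$ |
|---|---|---|---|---|
| $b=0$ | $1/7$ | $1/7$ | $1/7$ | $1$ |
| $b=1$ | $0$ | $-9/7$ | $-6/7$ | $0$ |

In particular,
$$\kappa\ge1/7-2b.\tag{8}$$

*Step 1: Runs stay short.* Let $I$ be the interval of positions $[-20L,20L]$ or $[-30L,30L]$. View a run as the real interval $[l,r+1]$, and let $\lambda$ be the length of its intersection with $I$.

This length is the minimum of four differences of endpoints. Suppose that $\lambda\ge5$ and that the run does not cover $I$. Then the minimizing difference has bounded increments with mean at most $-\alpha/2+O(\alpha^2)$ and second moment $O(\alpha)$. At a split, we follow the longer offspring.

Let $U=\sum e^{\theta\lambda}$, summed over the runs meeting $I$. For small $\theta$, as long as no run covers $I$,
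$$\mathbb E\,U_{t+1}\le(1-c\alpha)U_t+CL.$$
For the smaller interval, $U_0\le CLe^{\theta n}$. By Markov's inequality, w.h.p. $\lambda<2n$ for all runs and all $t\le T$. From now on, we abandon the process if this fails.

Then no run covers the larger interval. Since $\alpha T\gg L$, the same recurrence gives $\mathbb E\,U_T\le CL/\alpha$ there. So w.h.p. the second condition of $G$ holds at both targets.

*Step 2: Many runs reach the target.* Fix $\tau\in\{2,6\}$. Let $N_t$ be the number of runs with $|y-\tau L|\le L/4$. We show that w.h.p. $N_t>\sqrt n$ for some $t\le T/2$.

Choose a $C^2$ function $\psi\ge0$ that equals $(x+2)_+^3e^x$ for $x\le\tau-1/4$ and vanishes for $x\ge\tau+1/4$. Let
$$S=\sum_{\text{runs}}\psi(y/L)\,(1+\alpha\phi(j)).$$
Then $S_0\ge cn$, and always $S\le CL$.

By Taylor's formula, a run contributes
$$\frac{\alpha b}{2L}\psi'(y/L)+\alpha^2\kappa\,\psi(y/L)+O(\alpha^3j)$$
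to $\mathbb E\,\Delta S$. To the left of $\tau-1/4$ we have $\psi'\ge\psi$. As $1/(2L)\ge2\alpha$, the first term there compensates for the term $-2b$ in (8).

The contributing runs have total length $O(L)$ and evolve independently. The change due to one run has second moment $O(\alpha^3j+\alpha^2\psi(y/L))$. Hence
$$\mathbb E\,\Delta S\ge\alpha^2S/8-C\alpha^2(1+N_t),\qquad\mathbb E(\Delta S)^2\le C\alpha^2(S+1).$$

Put $s=S+n^{3/4}$, and use the identity
$$\frac1{s+\Delta}=\frac1s-\frac\Delta{s^2}+\frac{\Delta^2}{s^2(s+\Delta)}.$$
As long as $S\ge n^{3/4}$ and $N_t\le\sqrt n$, it gives $\mathbb E[1/s_{t+1}]\le(1-\alpha^2/20)/s_t$.

By optional stopping, the condition on $S$ fails first with probability $O(n^{-1/4})$. Both conditions hold until time $T/2$ with probability at most $CLe^{-n^2/20}$. This proves the claim.

*Step 3: A family of runs stays at the target.* At the first time with $N_t>\sqrt n$, choose $\lceil n^{1/4}\rceil$ consecutive runs among those counted by $N_t$ whose midpoints span a length $o(L)$. This is possible by the pigeonhole principle. These runs form the *family*. Let $y_0$ be the position of its first midpoint at this time, and keep $y_0$ fixed.

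After each step, modify the family as follows.

1. Replace its members by their offspring.
2. While the first member is blocked and has midpoint greater than $y_0$, add the run to its left.
3. Discard members from the right until at most $2n$ remain.

The members are always consecutive runs. Let $y_1<\dots<y_k$ be their midpoints, and let $d_i=y_i-y_{i-1}$ for $1\le i\le k$. Only $d_1$ can be negative. By Step 1 and the second modification, every blocked member has $d_i\le2n+1$.

Define
$$h(d)=\sqrt{(|d|-3n)_+^2+\ell^2}-\ell,\qquad Q=\sum_{i=1}^kh(d_i).$$
The function $h$ is convex, even, and zero on $[-3n,3n]$. It satisfies $|d|-3n-\ell\le h(d)\le|d|$, and $h'$ is $1/\ell$-Lipschitz.

The drift of a blocked member changes $Q$ to first order by $\frac\alpha2(h'(d_i)-h'(d_{i+1}))\le0$, where the second term is absent for $i=k$. A split or disappearance increases $Q$ by at most $O(\ell)$. Adding or discarding a member does not increase it. Hence
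$$\mathbb E\,\Delta Q\le Cn(\alpha/\ell+\alpha^2\ell)=O(n\alpha^{3/2}).$$
Over $T$ steps this sums to $O(\alpha^{-0.53})$, and initially $Q=o(L)$. By the maximal inequality, w.h.p. $Q\le L/4$ throughout. Then all members lie within $L/2$ of $y_0$, and thus within $L-1$ of $\tau L$.

The same estimate applies to $h(\min\{d_1,0\})$, which starts at 0. So w.h.p. $d_1\ge-\alpha^{-0.6}$ throughout. We abandon the process if either bound fails.

*Step 4: The family grows.* Let $g(d)=d-h(\max\{d,0\})$. Then $0\le g'\le1$, $g'=1$ on $(-\infty,3n]$, and $g\le3n+\ell$. Define
$$W=\sum_{i=1}^k(2n+1-i)\,g(d_i),\qquad Z=(\text{total mass of the family})+4\alpha W.$$
By Step 3, $\alpha|W|=o(1)$. Thus $Z=k+o(1)$.

The drift of a blocked member changes $W$ to first order by
$$\tfrac\alpha2\big((2n+1-i)\,g'(d_i)-(2n-i)\,g'(d_{i+1})\big)\ge\tfrac\alpha2.$$
In $Z$, this compensates for the term $-2b$ in (8). The second-order terms of $4\alpha W$ have mean $O(\alpha^2n^2/\ell)=o(\alpha^2)$. Its jumps at splits and disappearances contribute $o(\alpha^2k)$.

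Let $\Delta$ be the change of $Z$ before members are added or discarded. For $k\ge1$, we have shown that $\mathbb E\Delta\ge\alpha^2k/8$.

The number of splits and disappearances is dominated by a binomial variable with parameters $k$ and $C\alpha^2$. Steps without them contribute $O(\alpha^3n^3)$ to $\mathbb E\Delta^2$. Thus $\mathbb E[\Delta^2e^{|\Delta|}]\le C\alpha^2k$, and for small $\theta$,
$$\mathbb E\,e^{-\theta\Delta}\le1-c\alpha^2.$$
Adding members increases $Z$, unless others are then discarded. In that case $k=2n$ afterwards. Hence, while the family is non-empty,
$$\mathbb E\,e^{-\theta Z_{t+1}}\le(1-c\alpha^2)e^{-\theta Z_t}+e^{-\theta(2n-1)}.$$

By optional stopping, the family becomes empty with probability at most $e^{-\theta(n^{1/4}-1)}+Te^{-\theta(2n-1)}=o(1)$. The family is formed at least $T/2$ steps before time $T$. So the probability that $1\le k<n$ at time $T$ is at most
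$$e^{\theta(n+1)}\big(e^{-cn^2}+C\alpha^{-2}e^{-\theta(2n-1)}\big)=o(1).$$

So w.h.p. at least $n$ runs lie within distance $L$ of each target at time $T$. Together with Step 1, this shows that $G$ is $\delta$-reproducing for all small $\alpha$, and Thm. 13 applies. ∎
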